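\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{lma}[defn]{Lemma}
\newtheorem{exa}[defn]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\uh}{\underline h}
\newcommand{\1}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\sg}{\mathsf g}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textbf{Existence and non-uniqueness for nonlinear BSDEs driven by Gaussian processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward stochastic differential equations with a Lipschitz generator and a Skorokhod integral, driven by fractional Brownian motion with Hurst parameter $H\neq\frac12$ or by other Gaussian processes with memory. In the fractional case we show that the known Markovian solution is not the only bounded adapted solution, unless the generator is affine in $z$ along it. Nonlinearity in $z$ also restores existence, which is known to fail for linear equations. Every non-affine convex Lipschitz generator $f(z)$ admits solutions for all Lipschitz functionals of the path, and arbitrarily small Lipschitz perturbations of linear generators admit solutions for all square integrable terminal conditions. The proofs use convex integration.
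\end{abstract}

\section{Introduction}

This paper concerns backward stochastic differential equations (BSDEs)
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^T f(s,X_s,Y_s,Z_s)\ud s-\int_t^T Z_s\ud^\diamond X_s,\qquad 0\le t\le T,
\end{equation}
where $X$ is a centered Gaussian process, $f$ is Lipschitz in $(y,z)$, and the diamond stands for Skorokhod integration. The main example is fractional Brownian motion with Hurst parameter $H\in(0,1)\setminus\{\frac12\}$. For Brownian motion, every square integrable $\xi$ gives rise to exactly one adapted square integrable solution \cite{PP}. We show that, when $X$ has memory, a nonlinearity in $z$ destroys uniqueness and can create existence.
\begin{itemize}
\item Let $X$ be a fractional Brownian motion with $H\ne\frac12$ and $\xi=\varphi(X_T)$ with $\varphi\in C^1_b(\R)$. Unless $f$ is affine in $z$ along the Markovian solution, there are bounded adapted solutions whose initial values fill an interval (Theorem \ref{thm:nonunique}).
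\item If $f=f(z)$ is convex and not affine, or more generally coercive up to a linear term, then \eqref{BSDE} is solvable for every Lipschitz functional $\xi$ of the whole path (Theorem \ref{thm:convex}).
\item For a class of generators which contains $\epsilon z\sin\log(1+|z|)$ for every $\epsilon\neq0$, equation \eqref{BSDE} is solvable for \emph{every} square integrable $\xi$, and $Y_0$ can be prescribed as well (Theorem \ref{thm:all}).
\end{itemize}

Fractional BSDEs first appeared, in linear form, in \cite{BHOS} and \cite{B05}. The nonlinear theory was started by Hu and Peng \cite{HP} for $H>\frac12$ and developed by Maticiuc and Nie \cite{MN}. In these two papers $\xi$ is a function of the final value of a Wiener integral process $\eta$, and existence and uniqueness hold in a completion of the space of processes $u(t,\eta_t)$. Bender \cite{B14} constructed solutions of this Markovian type for a wide class of Gaussian processes, including all $H\in(0,1)$. This leaves two basic questions. Is the Markovian solution unique among all adapted processes? Can one solve the equation for path-dependent terminal conditions? For linear equations with deterministic coefficients, Bender and Viitasaari \cite{BV} answered both. They proved that $Y$ is unique, and that outside the martingale case some square integrable $\xi$ admits no solution. To our knowledge both questions have remained open for nonlinear generators. Our results show that, for nonlinearities in $z$, the answers are the reverse of the linear ones.

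The reason is the following. The It\^o formula for a process $u(t,X_{s_1},X_{s_2},X_t)$ involves a second order operator which is indefinite, because the increments of $X$ are correlated with the past. We construct compactly supported functions $u$ which are almost annihilated by the associated evolution operator, while the derivative in the last variable is of order one. They allow us to change $Z$ substantially with almost no effect on $Y$ or on the drift. Adding infinitely many of them turns an inequality between the drift and $f(t,X_t,Y_t,Z_t)$ into an equality.

This is the method of convex integration \cite{G,MS}, and our iteration follows the pattern of De Lellis and Sz\'ekelyhidi \cite{DS}. The method has been applied to forward--backward parabolic equations \cite{Z,KY} and recently to a semilinear wave equation \cite{QZ}. Our building blocks are not the usual plane waves. They are packets localized in time, in the spirit of H\"ormander's construction for non-solvable operators \cite{H}, and our memory condition on $X$ plays the role of his bracket condition.

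Section 2 fixes the assumptions on $X$ and the Skorokhod integral, for which we use the framework of \cite{BV}. Section 3 states the main results and the perturbation theorem from which they follow. Section 4 contains the proofs. In Section 5 we verify the assumptions for fractional and mixed fractional Brownian motion.

\section{Skorokhod integration}

Let $X=(X_t)_{t\in[0,T]}$ be a centered Gaussian process with continuous paths and $X_0=0$. We write $R$ for its covariance function and $V(t)=R(t,t)$. Adaptedness refers to the completed natural filtration $(\mathcal F_t)$, we put $L^2_X=L^2(\Omega,\mathcal F_T,\PP)$ with norm $\|\cdot\|_2$, and ``a.e.'' for processes refers to $\mathrm dt\otimes\PP$. For $h$ in the first chaos $H_X$, let
$$
\uh(t)=\E[hX_t],\qquad (S\xi)(h)=\E\big[\xi e^{h-\E[h^2]/2}\big],\quad \xi\in L^2_X .
$$
The values of the $S$-transform on a dense subset of $H_X$ determine $\xi$ \cite[Corollary 3.40]{J}. Under the measure $e^{h-\E[h^2]/2}\,\PP$, the process $X$ has the law that $X+\uh$ has under $\PP$. The following assumptions are in force throughout.
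\begin{description}
\item[(X1)] $(X_{s_1},\dots,X_{s_k})$ has a density whenever $0<s_1<\dots<s_k\le T$, and $\E|X_t-X_s|^2\le C|t-s|^{2\alpha}$ for some $\alpha\in(0,1]$.
\item[(X2)] $V$ is smooth on $(0,T)$, and $R(s,\cdot)$ is smooth on $(s,T)$ for each $s$. We put $\rho_s(t)=\partial_tR(s,t)$ for $t>s$.
\item[(X3)] The $h\in H_X$ for which $\uh$ is Lipschitz are dense in $H_X$.
\item[(X4)] For almost every $t$ there are $0<s_1<s_2<t$ with
$$\rho_{s_1}(t)\rho_{s_2}'(t)-\rho_{s_2}(t)\rho_{s_1}'(t)\ne0 .$$
\end{description}
The first three are regularity conditions. The last one is the memory condition. It fails for martingales, where $\rho_s=0$.

A \emph{weight} is an integrable function $m:[0,T]\to[1,\infty)$. Let $L^2_m$ be the Hilbert space of progressively measurable processes with
$$
\|Z\|_m^2=\E\int_0^T Z_t^2\,\frac{\mathrm dt}{m(t)}<\infty .
$$
By the Cauchy--Schwarz inequality, $\int_0^T\|Z_t\|_2\ud t<\infty$ for $Z\in L^2_m$. Let $\mathcal A_m$ be the set of $h\in H_X$ for which $\uh$ is absolutely continuous and $\int_0^T\uh'(t)^2m(t)\ud t<\infty$. It is dense by (X3).

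\begin{defn}\label{def:int}
For $Z\in L^2_m$, the \emph{Skorokhod integral} $\int_a^bZ_t\ud^\diamond X_t$ is the random variable $I\in L^2_X$, if there is one, such that
$$
(SI)(h)=\int_a^b(SZ_t)(h)\,\uh'(t)\ud t\qquad\text{for all }h\in\mathcal A_m .
$$
\end{defn}

This is the $\mathcal H$-Skorokhod integral of \cite{BV} for $\mathcal H=L^2(\mathrm dt/m(t))$. Enlarging $m$ preserves both existence and value of the integral. Suppose that $m=1$ and that $X$ is a fractional Brownian motion. If $H>\frac12$, then $L^2[0,T]$ is continuously embedded in the space of deterministic integrands. Hence $\mathcal A_1=H_X$, and we obtain the classical divergence operator. If $H<\frac12$, we obtain the extended divergence of \cite{LN}. See \cite[Example 2.4]{BV}.

\begin{defn}
We call $(Y,Z,G)$ an \emph{$m$-triple} if $Y$ is adapted and continuous with $\E\sup_tY_t^2<\infty$, if $Z,G\in L^2_m$, and if
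$$
Y_t=Y_T+\int_t^TG_s\ud s-\int_t^TZ_s\ud^\diamond X_s\qquad\text{for all }t\in[0,T].
$$
\end{defn}

By Definition \ref{def:int}, the last identity holds if and only if, for all $h\in\mathcal A_m$, the function $t\mapsto(SY_t)(h)$ is absolutely continuous and
\begin{equation}\label{crit}
\frac{\mathrm d}{\mathrm dt}(SY_t)(h)=(SZ_t)(h)\,\uh'(t)-(SG_t)(h).
\end{equation}
Thus the $m$-triples form a linear space. It is closed under convergence of $Y$ in $L^2(\Omega;C[0,T])$ and of $Z,G$ in $L^2_m$, as one sees by passing to the limit in the integrated form of \eqref{crit}.

We need one case of the It\^o formula. Fix $0<s_1<\dots<s_{d-1}<T$ and put, for $t>s_{d-1}$,
\begin{equation}\label{w}
\bX_t=(X_{s_1},\dots,X_{s_{d-1}},X_t),\qquad w(t)=\big(\rho_{s_1}(t),\dots,\rho_{s_{d-1}}(t),\tfrac12V'(t)\big).
\end{equation}
Points of $\R^d$ are denoted by $p$, the gradient in $p$ by $\nabla$, and $\partial/\partial p_d$ by $\partial_x$.

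\begin{lma}\label{lma:ito}
Let $u\in C_c^\infty((s_{d-1},T)\times\R^d)$. Then
$$
\big(u,\ \partial_xu,\ -\partial_tu-\partial_x(w\cdot\nabla u)\big)(t,\bX_t),
$$
extended by zero to $[0,T]$, is an $m$-triple for every weight $m$.
\end{lma}

\begin{proof}
Under $e^{h-\E[h^2]/2}\,\PP$, the vector $\bX_t$ is Gaussian with mean $\mu_t=(\uh(s_1),\dots,\uh(s_{d-1}),\uh(t))$ and a covariance matrix $\Sigma_t$ which satisfies $\frac12q\cdot\Sigma_t'q=q_d\,(w(t)\cdot q)$. Its characteristic function $\psi_t(q)=\exp(iq\cdot\mu_t-\frac12q\cdot\Sigma_tq)$ therefore obeys
$$
\partial_t\psi_t(q)=\big(iq_d\,\uh'(t)-q_d\,(w(t)\cdot q)\big)\psi_t(q).
$$
Fourier inversion of $u(t,\cdot)$ now gives \eqref{crit}.
\end{proof}

\section{Nonlinear BSDEs and discussion of main results}

From now on $f:[0,T]\times\R^3\to\R$ is continuous and, for some $L>0$,
$$
|f(t,x,0,0)|\le L,\qquad |f(t,x,y,z)-f(t,x,y',z')|\le L(|y-y'|+|z-z'|).
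$$

\begin{defn}
A pair $(Y,Z)$ is a \emph{solution} of \eqref{BSDE} if $Y_T=\xi$ and $(Y,Z,f(\cdot,X,Y,Z))$ is an $m$-triple for some weight $m$. It is a \emph{square integrable solution} if one can take $m=1$.
\end{defn}

For linear equations, such a pair is in particular a mild solution in the sense of \cite{BV}. We ask for more than is required there, since $Z$ has to be an adapted process.

We begin with uniqueness. Let $X$ be a fractional Brownian motion, so that $V(t)=t^{2H}$, and let $\xi=\varphi(X_T)$ with $\varphi\in C^1_b(\R)$. Write $g_v$ for the centered Gaussian kernel of variance $v$. There is a unique function $u$, bounded and continuous together with $\partial_xu$, such that
\begin{equation}\label{mild}
u(t,\cdot)=g_{V(T)-V(t)}*\varphi+\int_t^Tg_{V(s)-V(t)}*f\big(s,\cdot,u(s,\cdot),\partial_xu(s,\cdot)\big)\ud s,
\end{equation}
and $(u(t,X_t),\partial_xu(t,X_t))$ solves \eqref{BSDE}. This is the \emph{Markovian solution} of \cite{HP,B14}. Its construction is recalled in Section 4.

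\begin{thm}\label{thm:nonunique}
Let $X$ be a fractional Brownian motion with $H\neq\frac12$, and let $\xi=\varphi(X_T)$ with $\varphi\in C_b^1(\R)$. Suppose that $z\mapsto f(t_0,x_0,u(t_0,x_0),z)$ is not affine for some $(t_0,x_0)\in(0,T)\times\R$. Then there is a non-degenerate interval $I$ with endpoint $u(0,0)$ such that, for every $y_0\in I$, equation \eqref{BSDE} has a square integrable solution with $Y$ and $Z$ bounded and $Y_0=y_0$.
\end{thm}

\begin{cor}\label{cor}
Let $X$ and $\xi$ be as in Theorem \ref{thm:nonunique} and let $f=f(z)$. Then all solutions of \eqref{BSDE} have the same $Y$-part if and only if $f$ is affine.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm:nonunique}. If $f$ is affine, then $Y$ is given by the representation formula of \cite[Theorem 3.8]{BV}. That formula applies because fractional Brownian motion has an indefinite Wiener integral \cite[Theorem 5.2]{BV} and its Cameron--Martin space contains the linear functions.
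\end{proof}

The next two theorems concern existence. They hold for every $X$ which satisfies (X1)--(X4).

\begin{thm}\label{thm:convex}
Suppose that there are $c\in\R$ and $\kappa,K>0$ such that
\begin{equation}\label{coercive}
f(t,x,0,z)\ge cz+\kappa|z|-K\qquad\text{for all }t,x,z .
\end{equation}
Let $\xi=\Xi(X)$, where $\Xi:C[0,T]\to\R$ is Lipschitz for the supremum norm. Then, for every sufficiently large $y_0$, equation \eqref{BSDE} has a solution with $Y_0=y_0$. If $\alpha>\frac12$, in particular for fractional Brownian motion with $H>\frac12$, this solution is square integrable.
\end{thm}

A convex function which is not affine lies above two lines with different slopes. Hence \eqref{coercive} holds for every non-affine convex Lipschitz generator $f(z)$. It also holds for the generator of a market with different borrowing and lending rates \cite{EPQ}, when the coefficients are constant. The terminal conditions include $\max_tX_t$, $(\int_0^TX_t\ud t)^+$, and all Lipschitz functions of finitely many values of $X$.

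\begin{thm}\label{thm:all}
Suppose that there are $c\in\R$, $\kappa>0$ and $K>1$ with the following property. For all $(t,x)$ and all $a\ge K$, the function
$$
z\mapsto\frac{f(t,x,0,z)-cz}{|z|}
$$
takes a value $\ge\kappa$ and a value $\le-\kappa$ on each of the intervals $[a,Ka]$ and $[-Ka,-a]$. Then, for every $\xi\in L^2_X$ and every $y_0\in\R$, equation \eqref{BSDE} has a solution with $Y_0=y_0$. Its weight is bounded on $[0,t]$ for every $t<T$.
\end{thm}

\begin{exa}
Let $X$ be a fractional Brownian motion with $H\ne\frac12$, let $b,c\in\R$, and
$$
f(y,z)=by+cz+\epsilon\,z\sin\log(1+|z|).
$$
The last term has Lipschitz constant at most $2|\epsilon|$. For $\epsilon=0$ there is a $\xi\in L^2_X$ without a solution, whatever the weight, by \cite[Theorem 3.4]{BV}. For every $\epsilon\ne0$, Theorem \ref{thm:all} provides solutions for all $\xi\in L^2_X$.
\end{exa}

All three theorems follow from one perturbation result. Call a random field $\Delta(t,\omega,y,z)$ \emph{cylindrical} if almost every time has an open neighbourhood $J$ on which $\Delta$ is a continuous function of $(t,X_{s_1},\dots,X_{s_{d-1}},X_t,y,z)$ for finitely many times $0<s_i<\inf J$. The same word is used for processes. We usually suppress $(t,\omega)$.

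\begin{thm}\label{thm:pert}
Let $m$ be a weight, $0\le r\in L^2_m$, $c\in\R$ and $\eta,\Lambda>0$. Let $\Delta_1\le\Delta_2\le\cdots$ be cylindrical fields with
$$|\Delta_n(y,z)-\Delta_n(y',z')|\le\Lambda(|y-y'|+|z-z'|),$$
whose limit $\Delta$ is finite a.e. Put $Q=\{(t,\omega):\Delta(0,0)>0\}$. Suppose that for a.e.\ $(t,\omega)\in Q$ there are $z_-\in[-r,0)$ and $z_+\in(0,r]$ with
\begin{equation}\label{barrier}
\Delta(0,z_\pm)\le-\eta .
\end{equation}
Then, for every $\varepsilon>0$, there is an $m$-triple $(\sy,\sz,\sg)$ which vanishes a.e.\ outside $Q$ and satisfies $\sy_0=\sy_T=0$, $|\sy|\le\varepsilon$, $|\sz|\le r$ and
\begin{equation}\label{goal}
\sg-c\sz+\Delta(\sy,\sz)=0\qquad\text{a.e.\ on }Q .
\end{equation}
If $\Delta$ itself is cylindrical, the same holds for $Q=\{\Delta(0,0)<0\}$, with \eqref{barrier} replaced by $\Delta(0,z_\pm)\ge\eta$.
\end{thm}

We apply this theorem to an $m$-triple $(\bar Y,\bar Z,\bar G)$ with $\bar Y_T=\xi$ and to
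\begin{equation}\label{Delta}
\Delta(y,z)=\bar G_t+cz-f(t,X_t,\bar Y_t+y,\bar Z_t+z).
\end{equation}
Then \eqref{goal} reads $\bar G+\sg=f(\cdot,X,\bar Y+\sy,\bar Z+\sz)$. So $(\bar Y+\sy,\bar Z+\sz)$ has the correct drift on $Q$, and the initial and terminal values are unchanged.

\begin{exa}
Let $\xi=0$, $c=0$ and $(\bar Y_t,\bar Z_t,\bar G_t)=(b(T-t),0,b)$, so that $\Delta(y,z)=b-f(z)$ when $f=f(z)$. For $f(z)=|z|$ we obtain bounded solutions with any initial value $Y_0>0$. For $f(z)=\sin z$ we obtain bounded solutions with any $Y_0\in(-T,T)$. In both cases the Markovian solution is zero.
\end{exa}

\begin{rem}
Our results say nothing about generators which are affine in $z$ and nonlinear in $y$, nor about Gauss--Markov processes, for which (X4) fails. In Theorem \ref{thm:all}, and in Theorem \ref{thm:convex} for $\alpha\le\frac12$, we do not claim that the weight can be taken to be $1$.
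\end{rem}

\section{On convex integration for BSDEs}

We first construct the wave packets. This step is deterministic.

\begin{lma}\label{lma:wave}
Let $J$ be an open interval, $c\in\R$ and $w\in C^\infty(J;\R^d)$. Suppose that $w_kw_l'-w_lw_k'$ has no zero in $J$ for some $k,l<d$. Put
$$
D=w(t)\cdot\nabla+c,\qquad \cP=\partial_t+\partial_xD .
$$
For every $0\le a\in C_c^\infty(J\times\R^d)$ there are real smooth functions $u_N$, supported in $\supp a$, such that, as $N\to\infty$:
\begin{enumerate}
\item[(i)] $|u_N|+|\cP u_N|\le C/N$ and $|\partial_xu_N|\le a+C/N$;
\item[(ii)] $\int\varrho\,\partial_xu_N\to0$ for every $\varrho\in L^1(J\times\R^d)$;
\item[(iii)] $\liminf\int\varrho\,|\partial_xu_N|^2\ge\frac1{200}\int\varrho\,a^2$ for every $0\le\varrho\in L^1(J\times\R^d)$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $J_0\subset J$ be a compact interval whose interior contains the projection of $\supp a$ onto the time axis. Let $t_j$ run through the points of $10N^{-3}\mathbb Z$ in $J_0$, and put $\tau_j=N^3|t-t_j|$. Constants below do not depend on $N$ or $j$.

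Define $q_j\in\R^d$ as follows. Its last coordinate is $N^2$, its coordinates with indices $k$ and $l$ are determined by
$$
w(t_j)\cdot q_j=0,\qquad w'(t_j)\cdot q_j=-N^4,
$$
and the others vanish. The hypothesis on $w$ shows that this is possible and that $|q_j|\le CN^4$. By Taylor's formula, $|w(t)\cdot q_j+N^4(t-t_j)|\le CN^4(t-t_j)^2$ on $J_0$. Put
$$
\Theta_j(t)=N^2\int_{t_j}^tw(s)\cdot q_j\ud s .
$$
Then there is a $\delta_0>0$ such that, for $t\in J_0$ with $|t-t_j|\le\delta_0$,
\begin{equation}\label{theta}
|w(t)\cdot q_j|\le\tfrac32N\tau_j,\qquad -\tfrac34\tau_j^2\le\Theta_j(t)\le-\tfrac14\tau_j^2 .
\end{equation}
Choose $\chi\in C_c^\infty(-\delta_0,\delta_0)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set
$$
a_j=\chi(t-t_j)\,a,\qquad b_j=a_j-iN^2(t-t_j)Da_j,
$$
$$
u_N=\frac1{2N^2}\operatorname{Im}\sum_jb_j\,e^{iq_j\cdot p+\Theta_j(t)} .
$$
These functions are supported in $\supp a$. Since $N^2|t-t_j|=\tau_j/N$, we have $|b_j-a_j|\le C\tau_j/N$, and $b_j$ and its $p$-derivatives up to order two are bounded by $C(1+\tau_j)$. We shall use repeatedly that $\sum_j(1+\tau_j)^2e^{-\tau_j^2/4}\le C$. In particular $|u_N|\le C/N^2$.

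As $\Theta_j'=N^2\,w\cdot q_j$, the product rule gives
$$
\cP\big(b_je^{iq_j\cdot p+\Theta_j}\big)=\big[\partial_tb_j+iN^2Db_j+i(w\cdot q_j)\partial_xb_j+\partial_xDb_j\big]e^{iq_j\cdot p+\Theta_j}.
$$
The terms of order $N^2$ cancel by the choice of $b_j$:
$$
\partial_tb_j+iN^2Db_j=\partial_ta_j-iN^2(t-t_j)\partial_t(Da_j)+N^4(t-t_j)D^2a_j .
$$
This is bounded by $C(1+N\tau_j)$. In view of \eqref{theta}, the whole bracket is bounded by $CN(1+\tau_j)^2$, and hence $|\cP u_N|\le C/N$. Moreover,
\begin{equation}\label{dx}
\partial_xu_N=\frac12\sum_ja_je^{\Theta_j}\cos(q_j\cdot p)+O(1/N)
\end{equation}
uniformly. The points $N^3t_j$ are $10$ apart, so $\sum_je^{-\tau_j^2/4}\le2$. This completes the proof of (i).

The functions $\partial_xu_N$ are uniformly bounded, so it suffices to prove (ii) and (iii) for $\varrho\in C_c^\infty$. Then (ii) follows by integration by parts. For (iii), let $N$ be large and $\tau_j\le1$. Then $a_j=a$ and $e^{2\Theta_j}\ge e^{-3/2}>0.22$, while $\sum_{j'\ne j}e^{-\tau_{j'}^2/4}<10^{-8}$. By \eqref{dx},
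$$
|\partial_xu_N|^2\ge\frac{a^2}4\big(0.22\cos^2(q_j\cdot p)-10^{-7}\big)-\frac CN\qquad\text{where }\tau_j\le1 .
$$
The last coordinate of $q_j$ is $N^2$. Integration by parts in $p_d$ therefore shows that, in the integral against $\varrho a^2$, we may replace $\cos^2(q_j\cdot p)$ by $\frac12$ at the cost of $O(N^{-2})$. Finally, the indicator function of $\bigcup_j\{\tau_j\le1\}$ converges weakly to $\frac15$ on $J_0$. Since $\frac15\cdot\frac14\,(0.11-10^{-7})>\frac1{200}$, we obtain (iii).
\end{proof}

We now place ourselves in the setting of Theorem \ref{thm:pert} and assume, as we may, that $(\Lambda+1)\varepsilon\le\eta$. Let $\mathcal T$ be the linear span of the triples from Lemma \ref{lma:ito}, over all choices of the times $s_i$. Its elements $v=(\sy,\sz,\sg)$ are bounded and cylindrical, and $\sy_0=\sy_T=0$. We write $\gamma=\sg-c\sz$. For the triple associated with $u$, we have $\gamma_t=-(\cP u)(t,\bX_t)$. Put
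$$
\Delta^\flat(y,z)=\min_{0\le\theta\le1}\Delta(y,\theta z),
$$
and define $\Delta_n^\flat$ likewise. These fields are again $\Lambda$-Lipschitz in $(y,z)$, and $\Delta_n^\flat\uparrow\Delta^\flat$ by Dini's theorem.

Call $v\in\mathcal T$ \emph{admissible} if $\sup|\sy|<\varepsilon$ and $\sup|\gamma|<\varepsilon$, if $v=0$ a.e.\ outside $Q$, and if
$$
\Delta^\flat(\sy,\sz)+\gamma>0\qquad\text{a.e.\ on }Q .
$$
The zero triple is admissible. For admissible $v$, condition \eqref{barrier} gives $\Delta(\sy,z_\pm)+\gamma<0$ on $Q$, and hence $z_-<\sz<z_+$. Therefore $|\sz|\le r$, and the \emph{defect}
$$
e(v)=\big(\Delta(\sy,\sz)+\gamma\big)\1_Q
$$
satisfies $0\le e(v)\le2\Lambda r$.

\begin{lma}\label{lma:step}
Let $v$ be admissible. There are $v^N=(\sy^N,\sz^N,\sg^N)\in\mathcal T$ such that $v+v^N$ is admissible for large $N$, $\sup(|\sy^N|+|\gamma^N|)\to0$, $\sz^N\to0$ weakly in $L^2_m$, and
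$$
\liminf_N\|\sz^N\|_m^2\ge\frac{\|e(v)\|_m^2}{3200\,\Lambda^2}.
$$
\end{lma}

\begin{proof}
Put
$$
A_n=\{\Delta_n(0,0)>0,\ \Delta_n^\flat(\sy,\sz)+\gamma>0\},\qquad e_n=\Delta_n(\sy,\sz)+\gamma .
$$
Up to null sets, $A_n\uparrow Q$ and $e_n\1_{A_n}\uparrow e(v)$. Fix $n$ with $\|e_n\1_{A_n}\|_m^2\ge\frac12\|e(v)\|_m^2$.

The non-vanishing in (X4) persists in a neighbourhood of $t$. We can therefore cover almost all of $(0,T)$ by countably many disjoint open intervals $J$, each equipped with times $s_1<\dots<s_{d-1}<\inf J$, such that the following holds. On $J$, the field $\Delta_n$ and the components of $v$ are continuous functions of $(t,\bX_t)$ (and of $(y,z)$), and the vector $w$ from \eqref{w} satisfies the hypothesis of Lemma \ref{lma:wave}. We use the same symbols for these functions of $(t,p)$.

On $J$, the set $A_n$ has the form $\{(t,\bX_t)\in O_J\}$ with $O_J\subset J\times\R^d$ open, and $e_n$ is continuous and positive on $O_J$. By monotone convergence there are $a_J\in C_c^\infty(O_J)$, all but finitely many of them zero, such that
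$$
0\le a_J\le\frac{e_n}{2\Lambda}\ \text{ on }O_J,\qquad \Big\|\sum_Ja_J(t,\bX_t)\Big\|_m^2\ge\frac{\|e(v)\|_m^2}{16\Lambda^2}.
$$
Let $u_{J,N}$ be the functions which Lemma \ref{lma:wave} associates with $a_J$, and let $v^N$ be the sum of their triples. Then $\sy^N$ and $\gamma^N$ tend to zero uniformly, by Lemma \ref{lma:wave}(i). For $F\in L^2_m$, the image of the finite signed measure $F\1_J\,m(t)^{-1}\mathrm dt\,\mathrm d\PP$ under $(t,\bX_t)$ has an integrable density, by (X1). Hence (ii) gives the weak convergence of $\sz^N$, and (iii), used with $F=1$, gives the lower bound.

It remains to check admissibility. The triple $v^N$ vanishes unless $(t,\bX_t)\in\supp a_J$ for some $J$, and in that case $(t,\omega)\in A_n\subset Q$. Let $(t,p)\in\supp a_J$ and $|\zeta|\le a_J(t,p)$. Every point between $0$ and $\sz+\zeta$ lies between $0$ and $\sz$ or within distance $|\zeta|$ of $\sz$. Consequently
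$$
\Delta_n^\flat(\sy,\sz+\zeta)+\gamma\ge\min\big\{\Delta_n^\flat(\sy,\sz)+\gamma,\ e_n/2\big\}.
$$
The right side has a positive minimum on the compact set $\supp a_J$. By Lemma \ref{lma:wave}(i), $(\sy^N,\sz^N,\gamma^N)$ differs by $O(1/N)$ from a point $(0,\zeta,0)$ with $|\zeta|\le a_J$. Since $\Delta_n^\flat$ is Lipschitz and $\Delta^\flat\ge\Delta_n^\flat$, the triple $v+v^N$ is admissible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
Start from $v_0=0$. By Lemma \ref{lma:step} we can choose admissible triples $v_j=(\sy_j,\sz_j,\sg_j)$ inductively such that, with $\zeta_j=\sz_{j+1}-\sz_j$,
\begin{gather*}
\sup\big(|\sy_{j+1}-\sy_j|+|\gamma_{j+1}-\gamma_j|\big)\le2^{-j},\qquad |\langle\zeta_j,\zeta_i\rangle_m|\le4^{-j}\quad(i<j),\\
\|\zeta_j\|_m^2\ge\frac{\|e(v_j)\|_m^2}{4000\,\Lambda^2}.
\end{gather*}
For $l<k$ it follows that
\begin{equation}\label{orth}
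\Big|\,\|\sz_k-\sz_l\|_m^2-\sum_{j=l}^{k-1}\|\zeta_j\|_m^2\Big|\le2\sum_{j\ge l}j\,4^{-j}.
\end{equation}
Taking $l=0$ and using $|\sz_k|\le r$, we find $\sum_j\|\zeta_j\|_m^2<\infty$. Hence $e(v_j)\to0$ in $L^2_m$, and \eqref{orth} shows that $(\sz_j)$ converges in $L^2_m$. The sequences $(\sy_j)$ and $(\gamma_j)$ converge uniformly. Thus $v_j$ converges to an $m$-triple $(\sy,\sz,\sg)$, which vanishes a.e.\ outside $Q$ and satisfies $\sy_0=\sy_T=0$, $|\sy|\le\varepsilon$ and $|\sz|\le r$. As $\Delta$ is Lipschitz, $e(v_j)\to0$ implies \eqref{goal}.

For the last assertion, apply the result to the field $-\Delta(-y,-z)$ and change the sign of the resulting triple.
\end{proof}

We end the section with the proofs of the three main theorems.

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
\emph{Step 1: a family of Markovian triples.} Let $\beta:[0,T]\times\R\to[0,1]$ be continuous and not identically zero, and let $\theta\in\R$. Consider \eqref{mild} with $f+\theta\beta$ in place of $f$. We have $\|\partial_xg_v*F\|_\infty\le v^{-1/2}\|F\|_\infty$ and
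$$
(V(s)-V(t))^{-1/2}\le C(s-t)^{-\max\{H,1/2\}},
$$
which is integrable. So, for large $\lambda$, the right side of \eqref{mild} is a contraction with constant $\frac12$ for the norm $\sup_{t,x}e^{-\lambda(T-t)}(|u|+|\partial_xu|)$ on the functions which are bounded and continuous together with their $x$-derivative. Its fixed point $u^\theta$ is Lipschitz in $\theta$ for this norm, with a constant independent of $\beta$, and $u^0=u$.

Put $F^\theta=f(\cdot,\cdot,u^\theta,\partial_xu^\theta)+\theta\beta$ and $U(t,\cdot)=g_{V(t)}*u^\theta(t,\cdot)$. Then
$$
U(t,\cdot)=g_{V(T)}*\varphi+\int_t^Tg_{V(s)}*F^\theta(s,\cdot)\ud s ,
$$
so $U$ is of class $C^1$. The $S$-transform of $u^\theta(t,X_t)$ at $h$ equals $U(t,\uh(t))$. The chain rule gives \eqref{crit} for
\begin{equation}\label{markov}
(\bar Y_t,\bar Z_t,\bar G_t)=(u^\theta,\partial_xu^\theta,F^\theta)(t,X_t),
\end{equation}
which is therefore a bounded $1$-triple with $\bar Y_T=\xi$. For $\theta=0$ it is the Markovian solution.

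\emph{Step 2: the initial value moves with $\theta$.} Let $\tilde u=u^\theta-u$. We can write $F^\theta-F^0=b_1\tilde u+b_2\partial_x\tilde u+\theta\beta$ with Borel functions $|b_1|,|b_2|\le L$. The computation of Step 1 involves only the variance of the Gaussian process. It thus applies to the martingale $M_t=W_{V(t)}$, where $W$ is a Brownian motion. For $M$, the Skorokhod integral of a bounded adapted process is its It\^o integral. Hence
$$
\mathrm d\tilde u(t,M_t)=-(b_1\tilde u+\theta\beta)\ud t+\partial_x\tilde u\,(\mathrm dM_t-b_2\ud t),\qquad \tilde u(T,\cdot)=0,
$$
with all functions evaluated at $(t,M_t)$. Since $\int_0^T\mathrm dt/V'(t)<\infty$, Novikov's criterion yields an equivalent probability measure under which $M-\int b_2\ud t$ is a martingale. Taking expectations under this measure,
$$
u^\theta(0,0)-u(0,0)=\theta\,\tilde\E\int_0^Te^{\int_0^tb_1(s,M_s)\ud s}\beta(t,M_t)\ud t .
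$$
This is non-zero and has the sign of $\theta$ whenever $\theta\neq0$.

\emph{Step 3: removing the source term.} Let
$$\psi(z)=f\big(t_0,x_0,u(t_0,x_0),\partial_xu(t_0,x_0)+z\big).$$
As $\psi$ is not affine, there are $z_-<0<z_+$ such that $(0,\psi(0))$ does not lie on the chord of $\psi$ between $z_-$ and $z_+$. Let $c$ be the slope of this chord. Then
$$
\psi(0)+cz_\pm-\psi(z_\pm)=-2\sigma\eta
$$
for some $\eta>0$ and $\sigma\in\{-1,1\}$. Define $\Delta$ by \eqref{Delta} and \eqref{markov}. It is cylindrical, and $\Delta(0,0)=\theta\beta(t,X_t)$.

Choose $\beta$ with support in a small neighbourhood of $(t_0,x_0)$, and let $\theta_0>0$ be small. By continuity and Step 1, for $0<\sigma\theta\le\theta_0$ we then have
$$
\sigma\Delta(0,z_\pm)\le-\eta\qquad\text{on }Q=\{\beta(t,X_t)>0\}=\{\sigma\Delta(0,0)>0\}.
$$
Theorem \ref{thm:pert}, with $m=1$ and $r=\max|z_\pm|$, provides a bounded triple $(\sy,\sz,\sg)$ satisfying \eqref{goal} on $Q$. Outside $Q$ the identity holds as well, because there the triple and $\Delta(0,0)$ vanish. Hence $(\bar Y+\sy,\bar Z+\sz)$ is a bounded square integrable solution with initial value $u^\theta(0,0)$. By Step 2 and continuity in $\theta$, these values fill an interval with endpoint $u(0,0)$.
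\end{proof}

\begin{rem}
If the support of $\beta$ is small enough, a single pair $s_1<s_2<t_0$ satisfies (X4) for all times that occur in $Q$, and Lemma \ref{lma:step} needs no other times. The new solutions are then of the form $u^\theta(t,X_t)$ outside a short time interval, and functions of $(t,X_{s_1},X_{s_2},X_t)$ inside it. So uniqueness is lost as soon as the solution may depend on two past values of $X$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We write $\xi$ as a series and construct, for each term, a cylindrical triple with $G\ge L(|Y|+|Z|)$.

\emph{Step 1: decomposition of $\xi$.} Let $\ell_k=2^{-k}T$ and $\lambda_k=\ell_k^{-\alpha}$, and fix $k_0\ge1$ with $2L\ell_{k_0}\le1$. Let $\mathcal I_k$ be the set of intervals $[(j-1)\ell_k,j\ell_k]$ with $1\le j<2^k$. They cover $[0,T-\ell_k]$. Let $X^{(k)}$ be the path which interpolates $X$ linearly on these intervals and is constant on $[T-\ell_k,T]$. Put
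$$
\xi_{k_0}=\Xi(X^{(k_0)}),\qquad \xi_k=\Xi(X^{(k)})-\Xi(X^{(k-1)})\quad(k>k_0).
$$
Then $\xi=\sum_{k\ge k_0}\xi_k$, and $\xi_k$ is a continuous function of finitely many values of $X$ on $[0,T-\ell_k]$. With
$$
D_k=\max_{[a,b]\in\mathcal I_k}|X_b-X_a|,\qquad \Sigma_k=\sum_{[a,b]\in\mathcal I_k}\sum_\pm e^{\pm\lambda_k(X_b-X_a)},
$$
we have $\|X^{(k)}-X^{(k-1)}\|_\infty\le D_k$ and $\lambda_kD_k\le\log\Sigma_k\le k+2^{-k}\Sigma_k$. Also $|\xi_{k_0}|\le C(1+D_{k_0})$. Hence there is a constant $C_1$ such that
\begin{equation}\label{xik}
2|\xi_k|\le C_1\lambda_k^{-1}\big(k+2^{-k}\Sigma_k\big)\qquad\text{for all }k\ge k_0 .
\end{equation}

\emph{Step 2: a triple for $\xi_k$.} For $I=[a,b]\in\mathcal I_k$, let $\hat t=(t\vee a)\wedge b$ and $V_a(t)=\E(X_t-X_a)^2$, and put
$$
E^{I,\pm}_t=\exp\Big(\pm\lambda_k(X_{\hat t}-X_a)+\tfrac12\lambda_k^2\big(V_a(b)-V_a(\hat t)\big)+L\lambda_k(b-\hat t)\Big).
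$$
Its $S$-transform is $\exp\big(\pm\lambda_k(\uh(\hat t)-\uh(a))+\frac12\lambda_k^2V_a(b)+L\lambda_k(b-\hat t)\big)$. By \eqref{crit}, $E=E^{I,\pm}$ gives rise to the triple $(E,\pm\lambda_kE\1_I,L\lambda_kE\1_I)$. By (X1) and the inequalities of Dudley and Borell \cite[Theorems 1.3.3 and 2.1.1]{AT}, the variables $\lambda_k\sup_{t\in I}|X_t-X_a|$ have Gaussian tails uniformly in $k$ and $I$. Since $\lambda_k^2V_a$ is uniformly bounded on $I$ and $\lambda_k\ell_k$ is bounded, it follows that $\|\sup_tE^{I,\pm}_t\|_2\le C$.

For $t\le T-\ell_k$ define
$$
Y^k_t=C_1\lambda_k^{-1}e^{L(T-t)}\Big(k+2^{-k}\sum_{I\in\mathcal I_k}\big(E_t^{I,+}+E_t^{I,-}\big)\Big),
$$
and, for $t$ in the interior of $I\in\mathcal I_k$,
\begin{align*}
Z^k_t&=C_12^{-k}e^{L(T-t)}\big(E_t^{I,+}-E_t^{I,-}\big),\\
G^k_t&=LY^k_t+LC_12^{-k}e^{L(T-t)}\big(E_t^{I,+}+E_t^{I,-}\big).
\end{align*}
By \eqref{xik}, the variable $B_k=Y^k_{T-\ell_k}$ satisfies $B_k\ge2|\xi_k|$. On $[T-\ell_k,T]$ let $Y^k$ move linearly from $B_k$ to $\xi_k$, with $Z^k=0$ and $G^k=(B_k-\xi_k)/\ell_k$. On this interval $G^k\ge B_k/(2\ell_k)\ge LB_k\ge L|Y^k|$. Altogether, $(Y^k,Z^k,G^k)$ is a cylindrical $1$-triple with
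\begin{equation}\label{super}
Y^k_T=\xi_k,\qquad G^k\ge L(|Y^k|+|Z^k|),
\end{equation}
and it obeys the estimates
\begin{equation}\label{est}
\big\|\sup_t|Y^k_t|\big\|_2\le Ck2^{-\alpha k},\qquad \|Z^k_t\|_2+\|G^k_t\|_2\le Ck2^{-\alpha k}\big(1+2^k\1_{\{t>T-\ell_k\}}\big).
\end{equation}

\emph{Step 3: summation.} By \eqref{est}, the function $m_0(t)=\sum_k(\|Z^k_t\|_2+\|G^k_t\|_2)$ is integrable, and it is square integrable if $\alpha>\frac12$. Take $m=1$ in the latter case and $m=1+m_0$ otherwise. Then $\sum_kZ^k$ and $\sum_kG^k$ converge a.e.\ and in $L^2_m$. For $A\ge2$, add the deterministic triple
$$
Y^*_t=A\big(e^{L(T-t)}-1\big),\qquad Z^*=0,\qquad G^*=LY^*+LA .
$$
The sum $(\bar Y,\bar Z,\bar G)$ of all these triples is an $m$-triple with $\bar Y_T=\xi$. The number $\bar Y_0$ takes every sufficiently large value as $A$ varies.

Define $\Delta$ by \eqref{Delta}. Define $\Delta_n$ in the same way from the sum of $(Y^*,Z^*,G^*)$ and the triples with $k\le n$. The $\Delta_n$ are cylindrical and $(L+|c|)$-Lipschitz. By \eqref{super} they increase to $\Delta$, and $\Delta(0,0)\ge LA-L>0$. Thus $Q$ has full measure. Finally, \eqref{coercive} gives
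$$
\Delta(0,z)\le\bar G+(|c|+\kappa)|\bar Z|+L|\bar Y|+K-\kappa|z| .
$$
So \eqref{barrier} holds with $\eta=1$ and $z_\pm=\pm r$, where
$$r=\kappa^{-1}\big(1+\bar G+(|c|+\kappa)|\bar Z|+L|\bar Y|+K\big)\in L^2_m.$$
Theorem \ref{thm:pert} provides the solution $(\bar Y+\sy,\bar Z+\sz)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The variables $X_s$ with $0<s<T$ generate $\mathcal F_T$ up to null sets. So for $n\ge1$ there is a bounded continuous function $\Phi_n$ of finitely many of them with $\|\xi-\Phi_n\|_2\le2^{-n}$. Put $\Phi_0=y_0$. Choose $0<t_1<t_2<\cdots$ with $t_n\uparrow T$ such that $\Phi_n$ involves only times smaller than $t_n$. Let $\bar Y=y_0$ on $[0,t_1]$, let $\bar Y$ move linearly from $\Phi_{n-1}$ to $\Phi_n$ on $[t_n,t_{n+1}]$, and set $\bar Y_T=\xi$. Put $\bar Z=0$ and $\bar G=-\mathrm d\bar Y/\mathrm dt$. Then
$$
\int_0^T\|\bar G_t\|_2\ud t=\sum_{n\ge1}\|\Phi_n-\Phi_{n-1}\|_2<\infty .
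$$
In particular $\bar Y$ is continuous on $[0,T]$ and $\E\sup_t\bar Y_t^2<\infty$. For $t<T$ define
$$
a_t=K+\kappa^{-1}\big(1+|\bar G_t|+L|\bar Y_t|\big),\qquad r_t=Ka_t,\qquad m(t)=1+\|r_t\|_2 .
$$
Then $m$ is a weight which is bounded on $[0,t]$ for $t<T$. We have $r\in L^2_m$, and $(\bar Y,0,\bar G)$ is an $m$-triple.

The field $\Delta$ from \eqref{Delta} is cylindrical. By hypothesis, each of the intervals $[a_t,r_t]$ and $[-r_t,-a_t]$ contains a point $z$ with $\Delta(0,z)\le-1$ and a point $z$ with $\Delta(0,z)\ge1$. We may therefore apply Theorem \ref{thm:pert} on both of the disjoint sets $\{\Delta(0,0)>0\}$ and $\{\Delta(0,0)<0\}$. Let $(\sy,\sz,\sg)$ be the sum of the two resulting triples. It vanishes a.e.\ on $\{\Delta(0,0)=0\}$, so the identity in \eqref{goal} holds a.e.\ on $[0,T]\times\Omega$. Thus $(\bar Y+\sy,\sz)$ is a solution with initial value $y_0$.
\end{proof}

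\section{On the memory condition}

It remains to show that the standing assumptions cover our main example.

\begin{pro}
Let $B^H$ be a fractional Brownian motion with $H\in(0,1)\setminus\{\frac12\}$, and let $W$ be an independent Brownian motion. Then $B^H$ satisfies (X1)--(X4) with $\alpha=H$, and $W+B^H$ satisfies them with $\alpha=\min\{H,\frac12\}$.
\end{pro}

\begin{proof}
Let $X=B^H$, so that $R(s,t)=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Properties (X1) and (X2) are standard. For (X3), take $\phi\in C[0,T]$ with $\int_0^T\phi=0$ and put $h=\int_0^T\phi(s)X_s\ud s$. Then
$$
\uh(t)=\text{const}-\frac12\int_0^T\phi(s)|t-s|^{2H}\ud s
$$
has a bounded derivative. These $h$ form a linear space whose closure contains every $X_t=X_t-X_0$, and (X3) follows.

For $0<s<t$ we have $\rho_s(t)=H(t^{2H-1}-(t-s)^{2H-1})\ne0$ and
$$
\frac{\rho_s'(t)}{\rho_s(t)}=(2H-1)\,\frac{t^{2H-2}-(t-s)^{2H-2}}{t^{2H-1}-(t-s)^{2H-1}} .
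$$
This quotient is unbounded as $s\uparrow t$. In particular it takes different values at two points $s_1<s_2<t$, which is (X4) for every $t\in(0,T)$.

Adding $W$ preserves (X1), with the stated exponent, and (X2). The argument for (X3) is valid for $H=\frac12$ too, and hence for the sum. Finally, $W$ does not contribute to $\rho_s(t)$ for $t>s$, so (X4) is unaffected.
\end{proof}

\end{document}
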